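\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{{\bf Sp}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cZ}{{\cal Z}}

\title{On the formula of regularized traces\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $d\ge3$, $\Omega=\,]0,\pi[^d$, and let $\LL_0$ be the self-adjoint operator in $L_2(\Omega)$ given by the expression
$$-\sum_{i,j=1}^d a_{ij}\,\partial_i\partial_j$$
with a constant real positive definite matrix $a$. We allow two types of boundary conditions:\medskip

{\bf (B)} each face of $\Omega$ carries the Dirichlet or the Neumann condition, and $a$ is diagonal;

{\bf (T)} the conditions are periodic, and $a$ is arbitrary.\medskip

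\noindent Up to a linear change of variables, $\LL_0$ is the Laplacian in an arbitrary rectangular box or on an arbitrary flat torus. In each case the matrices $a$ form an open cone $\cal A$ in a Euclidean space, and ``almost all'' refers to the Lebesgue measure on $\cal A$.

A real function on $\Omega$ is called {\it admissible} if its mean value is zero and its extension to $\mathbb R^d$, by even reflections in case (B) and by periodicity in case (T), is infinitely smooth\footnote{The first requirement is a normalization, since a constant only shifts the spectrum. The second one admits every smooth function on the torus. In a box it means that the normal derivatives of odd order vanish on the faces. It is not imposed in Theorem~\ref{three}.}. For admissible $p$ and $q$ we put $\LL=\LL_0+p$ and write $\mathbb Q$ for the multiplication by $q$. Let $\lambda_1\le\lambda_2\le\dots$ and $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $\LL$ and of $\LL+\mathbb Q$.\medskip

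Gelfand and Levitan \cite{GL} found the sum of the series $\sum(\mu_n-\lambda_n)$ for $d=1$. Their formula has been extended to ordinary differential operators of any order with general boundary conditions \cite{NSZ}, \cite{NSZ2}. Much less is known for partial differential operators, see the survey \cite{SP}. Here we obtain such a formula in every dimension.

To state it, we recall that for admissible $V$
\begin{equation}\label{heat}
Z_V(t)\equiv\Sp\, e^{-t(\LL_0+V)}\sim\sum_{j=0}^\infty A_j(V)\,t^{\frac{j-d}2},\qquad t\to0+.
\end{equation}
The coefficients $A_j(V)$ are explicitly computable integrals of differential polynomials in $V$ over $\Omega$ and, in case (B), over its faces of all dimensions. The first three of them do not depend on $V$ (see Proposition~\ref{parametrix}). We set
$$\cN_V(\lambda)=\sum_{j=0}^{d}\frac{A_j(V)\,\lambda^{\frac{d-j}2}}{\Gamma(\frac{d-j}2+1)};\qquad
\cM_V(\lambda)=\sum_{j=0}^{d+2}\frac{A_j(V)\,\lambda^{\frac{d-j}2+1}}{\Gamma(\frac{d-j}2+2)}.$$
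The functions $\cN_p$ and $\cN_{p+q}$ are polynomials in $\sqrt\lambda$ with the same three leading coefficients. Hence for large $\lambda$ the equation $\cN_{p+q}(\Phi)=\cN_p(\lambda)$ is solved by a convergent series
$$\Phi(\lambda)=\lambda+c_1\lambda^{-\frac12}+c_2\lambda^{-1}+\dots$$
We extend $\Phi$ to a smooth function on $\mathbb R$ such that $\frac12\le\Phi'\le2$ and $\Phi(\lambda)=\lambda$ for $\lambda\le1$. Finally, we define the numbers $b_j$ by the expansion at infinity
\begin{equation}\label{B}
{\cal B}(\lambda)\equiv\cM_p(\lambda)-\cM_{p+q}(\Phi(\lambda))+(\Phi(\lambda)-\lambda)\,\cN_p(\lambda)
=\sum_{j=0}^{d-1}b_j\lambda^{\frac j2}+O(\lambda^{-\frac12}).
\end{equation}
They are polynomials in $A_0^{-1}$ and in $A_j(p)$, $A_j(p+q)$, $j\le d+2$.

\begin{theorem}\label{main}
Let $p$ and $q$ be admissible. Then for almost all $a\in\cal A$
\begin{equation}\label{trace}
{\cal S}_1\equiv\lim_{t\to0+}\Big[\sum_{n=1}^\infty(\mu_n-\lambda_n)\,e^{-t\lambda_n}
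-\sum_{j=1}^{d-1}\Gamma\big(1+\tfrac j2\big)\,b_j\,t^{-\frac j2}\Big]=b_0 .
\end{equation}
The rate of convergence is $O(t^{\frac14-\eps})$ for every $\eps>0$.
\end{theorem}

In other words, $b_0$ is the Abel limit of $\sum_{\lambda_n\le\lambda}(\mu_n-\lambda_n)-\sum_{j\ge1}b_j\lambda^{j/2}$ as $\lambda\to+\infty$. For $d=1$ and the Dirichlet conditions, (\ref{B}) returns the Gelfand--Levitan value $-\frac14(q(0)+q(\pi))$. On a torus of odd dimension $b_0=0$. On a four-dimensional torus with $p=0$ we get, in Euclidean coordinates, $b_0=\frac1{96\pi^2}\int\big(q^3+\frac12|\nabla q|^2\big)$.\medskip

{\bf Remark}. The abstract trace theorems known to us, such as \cite{SP2} and \cite{MF}, require either a counting function of at most linear growth or gaps in the spectrum. Gaps are present on spheres and other rank one symmetric spaces, see \cite{Pod}, \cite{BP}. For summation methods in this context see \cite{LP}, \cite{Pod}. For the Laplacian in a square and potentials of a special form, a trace formula was proved by Fazullin \cite{F}. We know no earlier formula for the series $\sum(\mu_n-\lambda_n)$ for the Laplacian in a box or on a torus with $d\ge3$.

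The multidimensional formulas of \cite{GHSZ} concern combinations of heat traces. The quotient $(Z_p-Z_{p+q})/t$ differs from the series in (\ref{trace}) by about $\frac t2\sum(\mu_n-\lambda_n)^2e^{-t\lambda_n}$, and this sum is the whole difficulty. Perturbation theory does not make it small: in general, of the order of $\Lambda^{\frac{d-1}2}$ resonant eigenvalues below $\Lambda$ are displaced by amounts of order one, cf.~\cite{FKT}. We show that these displacements almost disappear when the spectrum is arranged in ascending order.

\begin{theorem}\label{square}
Let $p$ and $q$ be admissible. Then for almost all $a\in\cal A$ and every $\eps>0$
\begin{equation}\label{l2}
\sum_{\lambda_n\le\Lambda}\big(\mu_n-\Phi(\lambda_n)\big)^2=O(\Lambda^{\frac34+\eps}),\qquad\Lambda\to+\infty .
\end{equation}
\end{theorem}

The sum in (\ref{l2}) has about $\Lambda^{d/2}$ terms, while the bound does not depend on $d$.

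For $d=3$ we can describe the boxes explicitly and drop the admissibility. We use Euclidean coordinates, so that $\LL_0=-\Delta$ in a box $\Omega'$. Put $\sigma_{\mathfrak f}=-1$ for a Dirichlet face $\mathfrak f$ and $\sigma_{\mathfrak f}=1$ for a Neumann face. For an edge $\mathfrak e$ or a vertex $\mathfrak v$, let $\sigma_{\mathfrak e}$ or $\sigma_{\mathfrak v}$ be the product of the signs of the adjacent faces. By $\nu$ we denote the inner normal to a face, and by $\nu'$, $\nu''$ the inner normals to the two faces meeting at an edge.

\begin{theorem}\label{three}
Consider case {\rm(B)} with $d=3$. Suppose that the ratio of the squares of some two edges of $\Omega'$ is irrational and is not a Liouville number. Then for all real $p,q\in L_\infty(\Omega')$ with $\int q=0$
\begin{equation}\label{l23}
\sum_{\lambda_n\le\Lambda}(\mu_n-\lambda_n)^2=o(\Lambda).
\end{equation}
If, in addition, $p,q\in C^3(\overline{\Omega'})$, then
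\begin{multline}\label{trace3}
\lim_{t\to0+}\Big[\sum_{n=1}^\infty(\mu_n-\lambda_n)\,e^{-t\lambda_n}-\frac{B_2}t-\frac{B_1}{\sqrt t}\Big]
=\frac1{64}\sum_{\mathfrak v}\sigma_{\mathfrak v}\,q(\mathfrak v)\\
+\frac1{32\pi}\sum_{\mathfrak e}\sigma_{\mathfrak e}\int\limits_{\mathfrak e}(\partial_{\nu'}q+\partial_{\nu''}q)
+\frac1{64\pi}\sum_{\mathfrak f}\sigma_{\mathfrak f}\int\limits_{\mathfrak f}(\partial_\nu^2q-2q^2-4pq),
\end{multline}
where $B_2=\frac1{16\pi}\sum_{\mathfrak f}\sigma_{\mathfrak f}\int_{\mathfrak f}q$ and
$$B_1=\frac1{32\sqrt\pi}\sum_{\mathfrak e}\sigma_{\mathfrak e}\int\limits_{\mathfrak e}q
+\frac1{16\pi^{3/2}}\Big(\sum_{\mathfrak f}\sigma_{\mathfrak f}\int\limits_{\mathfrak f}\partial_\nu q-\int\limits_{\Omega'}(q^2+2pq)\Big).$$
\end{theorem}

{\bf Remark}. The coefficient $\pm\frac1{64}$ at a vertex is the product of three one-dimensional constants $-\big(\frac m2-\frac14-\frac\varkappa{2m}\big)$ from \cite{NSZ}, with $m=1$ and $\varkappa\in\{0,1\}$. Some restriction on the shape is necessary: we show at the end of the paper that (\ref{trace}) and (\ref{trace3}) fail for a cube. For $d\ge4$ we do not know whether the exceptional set of matrices can be chosen independent of $p$ and $q$, nor whether the admissibility can be dropped in case (B).\medskip

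Let us fix the notation. Put $\langle\xi,\eta\rangle=\sum a_{ij}\xi_i\eta_j$ and $E(\xi)=\langle\xi,\xi\rangle$. The operator $\LL_0$ has eigenvalues $E(\xi)$ and orthonormal eigenfunctions $e_\xi$ which do not depend on $a$. Here $\xi\in\Xi=\Xi_1\times\dots\times\Xi_d\subset\frac12\mathbb Z^d$. In case (B) each $\Xi_j$ is $\mathbb N$, $\mathbb Z_+$ or $\mathbb Z_++\frac12$, and $e_\xi$ is a product of sines and cosines. In case (T) we have $\Xi_j=2\mathbb Z$, and $e_\xi$ is an exponential.

Let $\widehat V(m)$, $m\in\mathbb Z^d$, be the Fourier coefficients of the extension of a real function $V$. The matrix of the multiplication by $V$ satisfies
\begin{equation}\label{matrix}
|V_{\xi\eta}|\le C\sum_\gamma|\widehat V(\gamma\eta-\xi)|,
\end{equation}
where $\gamma$ runs over all changes of signs of the coordinates in case (B), and is the identity in case (T). Since $|\gamma\eta-\xi|\ge|\eta-\xi|$, for admissible $V$ and every $M$ we obtain
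\begin{equation}\label{decay}
|V_{\xi\eta}|\le\frac{C_M}{(1+|\xi-\eta|)^M};\qquad |V_{\xi\xi}|\le\sum_{j=1}^d\frac C{1+|\xi_j|}
\end{equation}
(the second inequality uses $\widehat V(0)=0$).

For a bounded self-adjoint operator $V$ we denote by $\lambda_n(V)$ the ordered eigenvalues of $\LL_0+V$, and by $N_V(y)$ the number of those not exceeding $y$. We write $\lambda_n^0=\lambda_n(0)$, so that $|\lambda_n(V)-\lambda_n^0|\le\|V\|$. For admissible $V$ we put
$$R_V=N_V-\cN_V;\qquad \cZ_V(\tau)=\sum_{j=0}^dA_j(V)\,\tau^{\frac{j-d}2};\qquad P_r(y)=R_0(y+r)-R_0(y),$$
where $\cN_V(y)=0$ for $y<0$. Then
\begin{equation}\label{laplace}
\int\limits_{\mathbb R}R_V(y)\,e^{-\tau y}\,dy=\frac{Z_V(\tau)-\cZ_V(\tau)}\tau,\qquad {\rm Re}\,\tau>0.
\end{equation}
Throughout, $K$ is a compact subset of $\cal A$.\medskip

We need two known facts. Since uniformity in the parameters matters here, we include their proofs. The first one is the classical parametrix construction, carried out for complex time.

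\begin{prop}\label{parametrix}
Let $V$ be admissible and $0<\delta<1$. Then the expansion (\ref{heat}) holds for complex $t=\tau\to0$ in the region ${\rm Re}\frac1\tau\ge|\tau|^{-\delta}$, uniformly in this region and in $a\in K$. The coefficients $A_0>0$, $A_1$, $A_2$ do not depend on $V$.
\end{prop}

\begin{proof}
Let $l=-\sum a_{ij}\partial_i\partial_j+V$ act in the variable $x\in\mathbb R^d$, and let $G(\tau,x-y)$ be the heat kernel in $\mathbb R^d$ for $V=0$. Put
$$u_0=1;\qquad u_{i+1}(x,y)=-\int\limits_0^1s^i\,(lu_i)(y+s(x-y),y)\,ds.$$
Then $(\partial_\tau+l)\big(G\sum_{i\le n}\tau^iu_i\big)=G\tau^n\,lu_n$. Let $F=\chi(x-y)\,G\sum_{i\le n}\tau^iu_i$, where $\chi$ is a radial cut-off function supported in the unit ball and equal to one near zero. Let $T(\tau)$ be the operator in $L_2(\Omega)$ with the kernel $\sum_g\pm F(\tau,x,gy)$ given by the method of images. Here $g$ runs over the group generated by the reflections in the faces, or over the translations by periods.

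In our region $|G(\tau,x)|\le C|\tau|^{-d/2}\exp(-c|x|^2|\tau|^{-\delta})$. So the terms containing derivatives of $\chi$ are $O(|\tau|^\infty)$, and $S=(\partial_\tau+\LL_0+V)T$ satisfies $\|(\LL_0+1)^dS(\tau)\|\le C|\tau|^{n-3d}$. The trace norm of $S(\tau)$ therefore obeys the same bound. The region contains $s\tau$, $0<s\le1$, together with $\tau$, and $T(s\tau)$ tends strongly to the identity as $s\to0$. By the Duhamel formula on this segment, $Z_V(\tau)=\Sp\,T(\tau)+O(|\tau|^{n-3d})$ for $n\ge3d$.

The trace of $T(\tau)$ is a finite sum of integrals $\pm\int_\Omega F(\tau,x,gx)\,dx$, where $g$ is the identity or a product of reflections in faces having a common point. We expand $u_i(x,gx)$ by the Taylor formula in the variables normal to these faces. Each monomial yields a power of $\tau^{1/2}$ up to $O(|\tau|^\infty)$, and a remainder of order $J$ contributes $O(|\tau|^{(\delta J-d)/2})$. As $n$ and $J$ are arbitrary, the expansion follows. The potential enters $A_0$, $A_1$, $A_2$ only through $\int_\Omega u_1(x,x)\,dx=-\int_\Omega V=0$.
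\end{proof}

\begin{prop}[\cite{Bou}, \cite{BM}]\label{chain}
There is $\kappa=\kappa(d)$ with the following property. Let $a\in K$, $L\ge1$, and let $\xi^0,\dots,\xi^n$ be distinct points of $\frac12\mathbb Z^d$ such that $|\xi^{i+1}-\xi^i|\le L$ and $|E(\xi^{i+1})-E(\xi^i)|\le L$. Then $n\le C(K)\,L^\kappa$.
\end{prop}

\begin{proof}
Let $n_r$ be the supremum of $n$ over the chains whose differences span a space of dimension at most $r$. Clearly $n_0=0$. Consider a chain with at least $\ell=n_{r-1}+1$ steps whose differences span a space $U$ of dimension $r$. Every point $\xi^i$ belongs to a piece of the chain with $\ell$ steps, and the differences in this piece span $U$. So $U$ has a basis of vectors $f=\xi^j-\xi^i$ with
$$|f|\le\ell L;\qquad 2|\langle\xi^i,f\rangle|=|E(\xi^j)-E(\xi^i)-E(f)|\le C(\ell L)^2 .$$
The Gram determinant of this basis is comparable to the Euclidean one, which is at least $4^{-d}$. Hence the $\langle\cdot,\cdot\rangle$-orthogonal projection of $\xi^i$ onto $U$ has length at most $C(\ell L)^{d+1}$. The chain lies in a translate of $U$, so its diameter obeys the same bound. Thus $n_r\le C\big((n_{r-1}+1)L\big)^{d(d+1)}$, and we conclude by induction.
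\end{proof}

Our first lemma reduces Theorem~\ref{main} to Theorem~\ref{square}. It holds for every $a$.

\begin{lem}\label{reduction}
As $t\to0+$,
$$\sum_{n=1}^\infty(\mu_n-\lambda_n)\,e^{-t\lambda_n}=\sum_{j=0}^{d-1}\Gamma\big(1+\tfrac j2\big)\,b_j\,t^{-\frac j2}+{\cal D}(t)+O(t^{\frac12}),$$
where ${\cal D}(t)$ lies between two positive constant multiples of the quantity $t\sum_n(\mu_n-\Phi(\lambda_n))^2e^{-t\lambda_n}$.
\end{lem}

\begin{proof}
Let $\Psi=\Phi^{-1}$, $\phi(x)=\Phi(x)-x$ and $\psi(x)=x-\Psi(x)$. We define
$${\cal D}(t)=\sum_n r_n,\qquad r_n=\int\limits_{\Phi(\lambda_n)}^{\mu_n}\big(e^{-t\lambda_n}-e^{-t\Psi(x)}\big)\,dx.$$
The differences $\mu_n-\Phi(\lambda_n)$ are bounded and $\frac12\le\Psi'\le2$. This gives the two-sided estimate of $\cal D$. A change of variable and integration by parts show that
$$(\mu_n-\lambda_n)\,e^{-t\lambda_n}-r_n=\int\limits_{\lambda_n}^\infty(1+t\phi(x))\,e^{-tx}dx-\int\limits_{\mu_n}^\infty e^{t\psi(x)}e^{-tx}dx.$$
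The sum of the right-hand sides over $n$ equals
\begin{equation}\label{two}
\int\limits_{\mathbb R}N_p(x)\,(1+t\phi(x))\,e^{-tx}dx-\int\limits_{\mathbb R}N_{p+q}(x)\,e^{t\psi(x)}e^{-tx}dx.
\end{equation}
We substitute $N_V=\cN_V+R_V$ and put $\cM_V^\circ(x)=\int_0^x\cN_V$. The terms with $\cN_V$ give
\begin{equation}\label{smooth}
t\int\limits_0^\infty\big[\cM_p^\circ(x)+\phi(x)\,\cN_p(x)-\cM_{p+q}^\circ(\Phi(x))\big]e^{-tx}dx .
\end{equation}
Next, by (\ref{laplace}) and (\ref{heat}),
\begin{multline}\label{rough}
\int\limits_{\mathbb R}R_V\,e^{-tx}dx=A_{d+1}(V)\,t^{-\frac12}+A_{d+2}(V)+O(t^{\frac12})\\
=t\int\limits_0^\infty(\cM_V-\cM_V^\circ)\,e^{-tx}dx+O(t^{\frac12}).
\end{multline}
In particular, $I(t)=\int_1^\infty R_V\,e^{-tx}dx$ is $O(t^{-1/2}e^{-t/2})$ on the whole half-line $t>0$. Therefore, for every $s>0$,
$$\int\limits_1^\infty R_V(x)\,x^{-s}e^{-tx}dx=\frac1{\Gamma(s)}\int\limits_0^\infty u^{s-1}I(t+u)\,du=O(t^{-\frac12}).$$
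The functions $\phi$ and $(e^{t\psi}-1)/t$ vanish for $x\le1$. For $x\ge1$ they are linear combinations of $x^{-j/2}$, $1\le j\le d+2$, with bounded coefficients, up to $O(x^{-(d+3)/2})$. Since $R_V=O(x^{d/2})$, we may replace the factors $1+t\phi$ and $e^{t\psi}$ by one in the terms with $R_V$, at the cost of $O(t^{1/2})$.

Finally, $\cM_V-\cM_V^\circ$ changes by $O((1+x)^{-1})$ when $x$ is replaced by $\Phi(x)$. So (\ref{smooth}) and (\ref{rough}) show that (\ref{two}) equals $t\int_0^\infty{\cal B}(x)e^{-tx}dx+O(t^{1/2})$. It remains to use (\ref{B}).
\end{proof}

The second lemma expresses the gain which comes from ordering the spectrum\footnote{Its first step is a known representation of the quadratic Kantorovich distance on the line, see \cite{BL}.}.

\begin{lem}\label{order}
Let $\nu_n$ be a non-decreasing sequence with $|\nu_n-\lambda_n^0|\le r_0$, and put $h(y)=\#\{n:\nu_n\le y\}-N_0(y)$. Then for large $\Lambda$
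$$\sum_{\Lambda<\lambda_n^0\le2\Lambda}(\nu_n-\lambda_n^0)^2\le C\Lambda^{1-\frac d2}\,\|h\|\cdot\Big(\|h\|+\log\Lambda\cdot\sup_{|r|\le r_0}\|P_r\|\Big),$$
where the norms are taken in $L_2(\Lambda/2,3\Lambda)$.
\end{lem}

\begin{proof}
The number $\frac12(\nu_n-\lambda_n^0)^2$ is the area of the set of pairs $(y,r)$ such that $\lambda_n^0<y+r<y<\nu_n$ or $\nu_n<y<y+r<\lambda_n^0$. The first chain of inequalities implies $N_0(y)+h(y)<n\le N_0(y+r)$. The second one implies $N_0(y+r)<n\le N_0(y)+h(y)$. Hence our sum does not exceed
$$2\int\limits_{\Lambda/2}^{3\Lambda}\int\limits_{-r_0}^{r_0}\big(|h(y)|-|N_0(y+r)-N_0(y)|\big)_+\,dr\,dy.$$
In this domain $|\cN_0(y+r)-\cN_0(y)|\ge\rho|r|$ with $\rho=c\Lambda^{d/2-1}$. The pairs with $\rho|r|\le2|h(y)|$ contribute at most $8\|h\|^2/\rho$. Suppose that $\rho|r|>2|h(y)|$ and the integrand is positive. Then $|P_r(y)|>\rho|r|/2$. Also $|r|>2/\rho$, because $h(y)$ is a non-zero integer. Thus the remaining pairs contribute at most
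$$\frac4\rho\int\limits_{2/\rho<|r|\le r_0}\int\limits_{\Lambda/2}^{3\Lambda}|h(y)|\,|P_r(y)|\,dy\,\frac{dr}{|r|},$$
and the Cauchy inequality completes the proof.
\end{proof}

By (\ref{laplace}), the norms in Lemma~\ref{order} are governed by $Z_V(\tau)$ near the imaginary axis. We fix an admissible $V$ and $\eps\in\,]0,\frac12[$. For large $k$ we put
$$\beta=k^\eps;\qquad D=\beta^{2\kappa+3};\qquad \tau=k^{-2}-i\theta,\quad\theta\in\mathbb R.$$
The notation $X\lesssim Y$ means $X\le C\beta^{c}\,Y$, where the exponent $c$ depends only on $d$. A quantity is {\it negligible} if it is $O(k^{-M})$ for every $M$. The constants may depend on $V$ and $\eps$, and are uniform for $a$ in compact subsets of $\cal A$.

Let $\Xi^\sharp=\{\xi\in\Xi:|\xi|\le k\beta\}$. We set $V^\sharp_{\xi\eta}=V_{\xi\eta}$ if $\xi,\eta\in\Xi^\sharp$ and $|\xi-\eta|\le\beta$, and $V^\sharp_{\xi\eta}=0$ otherwise. Denote by $\mathbb H$ the finite matrix ${\rm diag}[E(\xi)]+V^\sharp$ acting in $\ell_2(\Xi^\sharp)$. Note that $V^\sharp$ does not depend on $a$.

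\begin{lem}\label{local}
Let $|\theta|\le k^{d+1}$ and $0\le s\le1$. Then the entries $(e^{-s\tau\mathbb H})_{\eta\xi}$ with $|\eta-\xi|>D$ are uniformly negligible.
\end{lem}

\begin{proof}
Put $v=1+\sup_\xi\sum_\eta|V_{\xi\eta}|$. We write $e^{-s\tau\mathbb H}$ as the Cauchy integral over the boundary of the $k^{-d-1}$-neighborhood of the segment $[-v,\|\mathbb H\|]$. This contour has length $O(k^3)$, and $|e^{-s\tau z}|\le C$ on it. So it suffices to prove the statement for the vector $u=(\mathbb H-z)^{-1}e_\xi$, with $z$ on the contour. We have $\|u\|\le k^{d+1}$.

Let $\Sigma$ consist of $\xi$ and of all $\eta\in\Xi^\sharp$ with $|E(\eta)-z|\le2v$. For $\eta\notin\Sigma$ the equation for $u$ gives $|u(\eta)|\le\frac12\max_{|\zeta-\eta|\le\beta}|u(\zeta)|$. By iteration,
\begin{equation}\label{moat}
|u(\eta)|\le2^{-{\rm dist}(\eta,\Sigma)/\beta}\,k^{d+1}.
\end{equation}
Let $\Sigma'$ be the set of points which can be reached from $\xi$ within $\Sigma$ by steps of length at most $4\beta^2$. Let $\chi$ be the indicator of the set $\{\eta:{\rm dist}(\eta,\Sigma')>2\beta^2\}$. By Proposition~\ref{chain}, the diameter of $\Sigma'$ is $O(\beta^{2\kappa+2})$. Hence $\chi(\eta)=1$ for $|\eta-\xi|>D$.

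Since $\chi(\xi)=0$, we have $(\mathbb H-z)\chi u=[V^\sharp,\chi]u$. The right-hand side involves only the values $u(\zeta)$ with $|{\rm dist}(\zeta,\Sigma')-2\beta^2|\le\beta$. Such points are at distance at least $\beta^2$ both from $\Sigma'$ and from $\Sigma\setminus\Sigma'$. Now (\ref{moat}) gives $\|\chi u\|\le k^C2^{-\beta}$.
\end{proof}

The next lemma is the main estimate\footnote{For the unperturbed torus, averaging over the quadratic form was used in the study of pair correlations by Sarnak \cite{Sar} and VanderKam \cite{VK}.}.

\begin{lem}\label{variance}
For $(k\beta)^{-1}\le|\theta|\le k^{d+1}$,
$$\int\limits_K|Z_0(\tau)|^2\,da\lesssim k^d;\qquad \int\limits_K|Z_V(\tau)-Z_0(\tau)|^2\,da\lesssim k^{d-1}|\theta|.$$
\end{lem}

\begin{proof}
{\bf 1}. We first replace $V$ by $V^\sharp$. Let $\Pi$ be the projector onto $\ell_2(\Xi^\sharp)$, and let $\mathbb H_s=\LL_0+V^\sharp+s(V-V^\sharp)$, $0\le s\le1$. By (\ref{decay}), the operators $\mathbb H_s-\LL_0$ are uniformly bounded in the domain of every power of $\LL_0$. Hence $\|\LL_0^Mu\|\le C_M(\|\mathbb H_s^Mu\|+\|u\|)$, and
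$$\big\|(1-\Pi)\exp(-\mathbb H_s/2k^2)\big\|\le C_M\,(k\beta)^{-2M}k^{2M}.$$
The trace norm of $\exp(-\mathbb H_s/2k^2)$ is $O(k^d)$. Further,
$$V-V^\sharp=(1-\Pi)V+\Pi V(1-\Pi)+(\Pi V\Pi-V^\sharp),$$
and the last term has negligible norm. It follows that the derivative $\frac d{ds}\Sp\,e^{-\tau\mathbb H_s}=-\tau\,\Sp\big((V-V^\sharp)e^{-\tau\mathbb H_s}\big)$ is negligible. Thus, up to a negligible error,
\begin{equation}\label{sumg}
Z_V(\tau)-Z_0(\tau)=\sum_{\xi\in\Xi^\sharp}e^{i\theta E(\xi)}g_\xi,\qquad
g_\xi=e^{-i\theta E(\xi)}(e^{-\tau\mathbb H})_{\xi\xi}-e^{-E(\xi)/k^2}.
\end{equation}
Likewise, $Z_0(\tau)$ is given by the same sum with $g_\xi=e^{-E(\xi)/k^2}$.\medskip

{\bf 2}. We claim that for both choices of $g_\xi$, for all $j$ and all $n\ge0$,
\begin{equation}\label{deriv}
\Big|\frac{\partial^ng_\xi}{\partial a_{jj}^n}\Big|\le C_n\Big[D^2\big(1+|\theta|(1+|\xi_j|)\big)\Big]^n .
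\end{equation}
For $e^{-E(\xi)/k^2}$ this is clear, as $\xi_j^2/k^2\le\beta^2$. The other term is $(e^{\mathbb Y})_{\xi\xi}$, where the matrix $\mathbb Y=-\tau\mathbb H-i\theta E(\xi)$ is affine in $a$. Its derivative $\mathbb Y'$ with respect to $a_{jj}$ is diagonal, with the entries
$$\mathbb Y'_{\eta\eta}=-\eta_j^2/k^2+i\theta(\eta_j^2-\xi_j^2).$$
By the Duhamel formula, the $n$-th derivative of $e^{\mathbb Y}$ is the mean value of the product $e^{s_0\mathbb Y}\mathbb Y'e^{s_1\mathbb Y}\cdots\mathbb Y'e^{s_n\mathbb Y}$ over the simplex $s_i\ge0$, $\sum s_i=1$. The matrices $e^{s_i\mathbb Y}$ have bounded norms. By Lemma~\ref{local}, we may delete their entries at distance greater than $D$ from the diagonal, with a negligible error. After that, the entry $(\xi,\xi)$ of the product involves only $\mathbb Y'_{\eta\eta}$ with $|\eta-\xi|\le nD$. These numbers do not exceed $\beta^2+|\theta|\,nD\,(2|\xi_j|+nD)$ in absolute value, and (\ref{deriv}) follows.\medskip

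{\bf 3}. We call $\xi$ and $\eta$ neighbors if for all $j$
$$|\theta|\cdot|\xi_j^2-\eta_j^2|\le D^3\big(1+|\theta|(1+|\xi_j|+|\eta_j|)\big).$$
Take a non-negative $\chi\in C_0^\infty({\cal A})$ equal to one on $K$. If $\xi$ and $\eta$ are not neighbors, the integral $\int\chi\,e^{i\theta(E(\xi)-E(\eta))}g_\xi\overline g_\eta\,da$ is negligible. Indeed, by (\ref{deriv}), each integration by parts in the appropriate variable $a_{jj}$ gains a factor $D^{-1}$.

If $|\xi_j|\ne|\eta_j|$, then $1+|\xi_j|+|\eta_j|\le3(|\xi_j|+|\eta_j|)$. So neighbors satisfy
$$\big||\xi_j|-|\eta_j|\big|\le3D^3w(\xi_j),\qquad\mbox{where}\quad w(x)=1+\frac1{|\theta|(1+|x|)}.$$
Hence the number of neighbors of $\xi$ is $\lesssim\prod_jw(\xi_j)$. Using $2|g_\xi g_\eta|\le|g_\xi|^2+|g_\eta|^2$, we obtain
\begin{equation}\label{ortho}
\int\chi\,\Big|\sum_{\xi\in\Xi^\sharp}e^{i\theta E(\xi)}g_\xi\Big|^2da\lesssim
\int\chi\sum_{\xi\in\Xi^\sharp}|g_\xi|^2\prod_{j=1}^dw(\xi_j)\,da
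\end{equation}
up to a negligible term. Since $|\theta|\ge(k\beta)^{-1}$, the sum of $w(x)$ over $x\in\frac12\mathbb Z$, $|x|\le k\beta$, is $\lesssim k$. This proves the first estimate of the lemma.\medskip

{\bf 4}. Now let $g_\xi$ be as in (\ref{sumg}). The matrix $\mathbb U=e^{-s\tau\mathbb H}$, $0\le s\le1$, has bounded norm and commutes with $\mathbb H$. Therefore $(E(\eta)-E(\xi))\,\mathbb U_{\eta\xi}=[\mathbb U,V^\sharp]_{\eta\xi}$ is bounded as well. We insert this in the Duhamel formula
$$e^{i\theta E(\xi)}g_\xi=-\tau\int\limits_0^1e^{-(1-s)\tau E(\xi)}\sum_\eta V^\sharp_{\xi\eta}\,(e^{-s\tau\mathbb H})_{\eta\xi}\,ds$$
and get
$$|g_\xi|\le C|\theta|\,\omega_\xi,\qquad\omega_\xi=\sum_\eta\frac{|V_{\xi\eta}|}{1+|E(\eta)-E(\xi)|}.$$
Both $g_\xi$ and $\omega_\xi$ are bounded. Thus
\begin{equation}\label{size}
|g_\xi|^2\le C|\theta|\min\{1,|\theta|\}\,\omega_\xi .
\end{equation}

For $m\in\mathbb Z^d\setminus\{0\}$ the function $E(\xi+m)-E(\xi)$ is affine in $\xi$, and its slope in some variable $\xi_j$ is at least $c>0$ in absolute value. So the sum of $(1+|E(\xi+m)-E(\xi)|)^{-1}$ over $|\xi_j|\le k\beta$ is $O(\log k)$, uniformly in $m$ and in the other variables. We estimate the corresponding factor $w(\xi_j)$ by $1+|\theta|^{-1}$ and then sum over the other variables. By (\ref{decay}), the result can be summed over $m=\eta-\xi$, and the term $|V_{\xi\xi}|$ is handled in the same way. This gives
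$$\sum_{\xi\in\Xi^\sharp}\omega_\xi\prod_{j=1}^dw(\xi_j)\lesssim(1+|\theta|^{-1})\,k^{d-1}.$$
Together with (\ref{ortho}) and (\ref{size}), this proves the second estimate.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{square}]
For admissible $V$ we introduce the integrals
$$X=\int\limits_{\mathbb R}\big|(Z_V-\cZ_V-Z_0+\cZ_0)(\tau)\big|^2\frac{d\theta}{|\tau|^2};\qquad
Y=\!\!\int\limits_{|\theta|\le k^{d+1}}\!\!\big|(Z_0-\cZ_0)(\tau)\big|^2\frac{d\theta}{|\tau|}.$$
If $|\theta|\le(k\beta)^{-1}$, then ${\rm Re}\frac1\tau\ge\frac12\beta^2\ge|\tau|^{-\eps/2}$. By Proposition~\ref{parametrix},
\begin{equation}\label{short}
Z_V(\tau)-\cZ_V(\tau)=O(|\tau|^{\frac12}),\qquad|\theta|\le(k\beta)^{-1},
\end{equation}
and the same holds for $V=0$. So this range contributes $O(\log k)$ to $X$ and $Y$.

For $|\theta|\ge(k\beta)^{-1}$ we treat $Z$ and $\cZ$ separately. We have
$$|\cZ_V-\cZ_0|\le C(1+|\theta|^{\frac{3-d}2});\qquad|\cZ_0|\le C(1+|\theta|^{-\frac d2}).$$
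For $Z_V-Z_0$ and $Z_0$ we use Lemma~\ref{variance} if $|\theta|\le k^{d+1}$, and the trivial bound $O(k^d)$ otherwise. As a result,
$$\int\limits_KX\,da\lesssim k^{d-1};\qquad\int\limits_KY\,da\lesssim k^d .$$
The integrals $X$ and $Y$ do not depend on $\eps$, and $K$ is arbitrary. By the Borel--Cantelli lemma, for almost all $a$ and every $\eps>0$ we have $X=O(k^{d-1+\eps})$ and $Y=O(k^{d+\eps})$ along the sequence $k=2^n$. We fix such a matrix $a$.

Now we apply the Plancherel theorem to (\ref{laplace}), taking $k=2^n$ comparable to $\sqrt\Lambda$. The Laplace transform of $P_r$ differs from that of $R_0$ by the factor $e^{\tau r}-1$, and $|e^{\tau r}-1|^2\le C\min\{1,|\tau r|\}$ for bounded $r$. Hence, uniformly for bounded $r$,
\begin{equation}\label{mean}
\int\limits_0^{4\Lambda}|R_V-R_0|^2\,dy\le C\Lambda^{\frac{d-1}2+\eps};\qquad
\int\limits_0^{4\Lambda}|P_r|^2\,dy\le C\big(|r|+\Lambda^{-\frac12}\big)\Lambda^{\frac d2+\eps}.
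\end{equation}

Let $\Phi_V$ be the function $\Phi$ constructed for $p=0$, $q=V$. We apply Lemma~\ref{order} to $\nu_n=\Phi_V^{-1}(\lambda_n(V))$. Since $\cN_V(\Phi_V(y))=\cN_0(y)$ for large $y$,
$$h(y)=(R_V-R_0)(\Phi_V(y))+\big[R_0(\Phi_V(y))-R_0(y)\big].$$
On $[\Lambda/2,3\Lambda]$ we have $|\Phi_V(y)-y|\le\delta\equiv C\Lambda^{-1/2}$. We compare both values of $R_0$ in the brackets with $R_0(y')$ and average over $y'\in[y,y+\delta]$. This gives
$$|R_0(\Phi_V(y))-R_0(y)|^2\le\frac2\delta\int\limits_{-2\delta}^{2\delta}\big(|P_r(\Phi_V(y))|^2+|P_r(y)|^2\big)\,dr.$$
So (\ref{mean}) implies $\|h\|^2\le C\Lambda^{\frac{d-1}2+\eps}$, and Lemma~\ref{order} yields
$$\sum_{\Lambda<\lambda_n^0\le2\Lambda}\big(\lambda_n(V)-\Phi_V(\lambda_n^0)\big)^2
\le C\Lambda^{1-\frac d2+\frac{d-1}4+\frac d4+\eps}\log\Lambda=C\Lambda^{\frac34+\eps}\log\Lambda .$$

We use this for $V=p$ and for $V=p+q$. For large arguments $\Phi\circ\Phi_p=\Phi_{p+q}$. Therefore, for large $n$,
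$$|\mu_n-\Phi(\lambda_n)|\le|\mu_n-\Phi_{p+q}(\lambda_n^0)|+2\,|\lambda_n-\Phi_p(\lambda_n^0)|.$$
Summation over dyadic intervals proves (\ref{l2}). In turn, (\ref{l2}) gives ${\cal D}(t)=O(t^{\frac14-\eps})$, and Theorem~\ref{main} follows from Lemma~\ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Until the last step we work in $\Omega$ and write $a_j=a_{jj}$. By assumption, after renumbering the axes,
\begin{equation}\label{dioph}
|n_1a_1-n_2a_2|\ge c\,(|n_1|+|n_2|)^{-M},\qquad(n_1,n_2)\in\mathbb Z^2\setminus\{0\},
\end{equation}
for some $c,M>0$. To obtain (\ref{l23}), it suffices to show that
\begin{equation}\label{goal}
\sum_{\lambda_n^0\le\Lambda}(\lambda_n(V)-\lambda_n^0)^2=o(\Lambda)
\end{equation}
for every real $V\in L_\infty$ with zero mean. Put $v=\|V\|_\infty$.\medskip

{\bf 1}. Let $W$ be a self-adjoint operator with $\|W\|\le v$, and let $T=V-W$. We claim that for large $\Lambda$
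\begin{equation}\label{HF}
\sum_{\lambda_n^0\le\Lambda}(\lambda_n(V)-\lambda_n(W))^2\le
C\!\!\sum_{E(\xi),E(\eta)\le2\Lambda}\frac{|T_{\xi\eta}|^2}{1+(E(\xi)-E(\eta))^2}+C,
\end{equation}
with $C$ independent of $W$. The functions $\lambda_n(W+sT)$ are Lipschitz in $s\in[0,1]$. For almost all $s$ their derivatives are $(T\psi_n,\psi_n)$, where $\psi_n$ are suitable orthonormal eigenfunctions of $\LL_0+U$, $U=W+sT$. So it is enough to estimate $\sum|(T\psi_n,\psi_n)|^2$.\footnote{For the unperturbed torus, sums of this kind are estimated in \cite{HR}.}

Let $\Pi$ be the spectral projector of $\LL_0$ for $[0,2\Lambda]$. The equation for $\psi_n$ gives $\|(1-\Pi)\psi_n\|\le C/\Lambda$. There are $O(\Lambda^{3/2})$ terms, so we may replace $T$ by $\Pi T\Pi$. Write
$$\Pi T\Pi=\mathbb X+i[\LL_0,\mathbb X],\qquad \mathbb X_{\xi\eta}=\frac{(\Pi T\Pi)_{\xi\eta}}{1+i(E(\xi)-E(\eta))}.$$
Since $([\LL_0+U,\mathbb X]\psi_n,\psi_n)=0$, the sum in question does not exceed the square of the Hilbert--Schmidt norm of $\mathbb X-i[U,\mathbb X]$. This proves (\ref{HF}).\medskip

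{\bf 2}. Let $V'$ be a Fej\'er mean of the extension of $V$. It has zero mean, $\|V'\|_\infty\le v$, and the set $S=\{m:\widehat{V'}(m)\ne0\}$ is finite. For $L\ge1$ we define the resonant set
$${\cal R}=\bigcup_{m\in S}{\cal R}_m,\qquad{\cal R}_m=\{\xi\in\Xi:\ |E(\xi+m)-E(\xi)|\le L\},$$
and take $W=\Pi_{\cal R}V'\Pi_{\cal R}$, where $\Pi_{\cal R}$ is the projector onto $\ell_2({\cal R})$. If $V'_{\xi\eta}\ne0$ and $|E(\xi)-E(\eta)|\le L$, then (\ref{matrix}) shows that $\xi,\eta\in\cal R$. Hence the entries of $V'-W$ vanish for $|E(\xi)-E(\eta)|\le L$.

For $m\ne0$ the sum of $(1+(E(\xi+m)-E(\xi))^2)^{-1}$ over $E(\xi)\le2\Lambda$ is at most $C\Lambda$. Its part with $|E(\xi+m)-E(\xi)|>L$ is at most $C\Lambda/L$. To see this, sum first over a variable $\xi_j$ with $m_j\ne0$. By (\ref{HF}), (\ref{matrix}) and the Parseval identity,
$$\limsup_{\Lambda\to\infty}\frac1\Lambda\sum_{\lambda_n^0\le\Lambda}(\lambda_n(V)-\lambda_n(W))^2\le C\big(\|V-V'\|_{L_2}^2+L^{-1}\big).$$
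The right-hand side can be made arbitrarily small. So it remains to prove (\ref{goal}) with $W$ in place of $V$, for fixed $V'$ and $L$. By Lemma~\ref{order} with $h=N_W-N_0$, this follows from the two estimates
\begin{equation}\label{need}
\int\limits_0^{3\Lambda}h^2\,dy\le C\Lambda\log^2\Lambda;\qquad
\sup_{|r|\le v}\int\limits_0^{3\Lambda}|P_r|^2\,dy\le C\Lambda^{2-c}\quad\mbox{for some }c>0 .
\end{equation}
In proving them we put $k=\sqrt\Lambda$.\medskip

{\bf 3}. The operators $\LL_0+W$ and $\LL_0$ differ only on the invariant subspace $\ell_2({\cal R})$. Hence $|h(y)|$ is at most the number of $\xi\in\cal R$ with $|E(\xi)-y|\le v$. Thus we have to count, for each $m\in S$, the pairs $\xi,\eta\in{\cal R}_m$ with $|\xi|,|\eta|\le Ck$ and $|E(\xi)-E(\eta)|\le2v$.

Let $\xi^\perp$ be the projection of $\xi$ along $m$ onto the plane $\langle\cdot,m\rangle=0$. As $m$ is an integer vector, the image of $\frac12\mathbb Z^3$ is a two-dimensional lattice $\cal G$. On ${\cal R}_m$ the product $\langle\xi,m\rangle$ is bounded. So the projection has bounded multiplicity there, and $E(\xi)=E(\xi^\perp)+O(1)$. Passing to $x=\xi^\perp+\eta^\perp$ and $x'=\xi^\perp-\eta^\perp$, we need to count the pairs
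$$x,x'\in{\cal G};\qquad|x|,|x'|\le Ck;\qquad|\langle x,x'\rangle|\le C.$$

There are $O(k^2)$ pairs containing a zero vector. In any other pair, $x$ and $x'$ are positive multiples of primitive vectors $f$ and $f'$ with $|\langle f,f'\rangle|\le C$. By symmetry, let $|f'|\le|f|$, and let $2^{n-1}<|f|\le2^n$. For given $f'$ and $n$, the vector $f$ lies in a parallelogram of area $O(2^n/|f'|)$ centered at the origin. It contains $O(2^n/|f'|)$ primitive vectors, because primitive vectors consecutive in angle span non-overlapping lattice triangles. Each pair $(f,f')$ produces $O(k^2/(2^n|f'|))$ pairs $(x,x')$. The total is at most $Ck^2\sum_n\sum_{f'}|f'|^{-2}\le Ck^2\log^2k$. This is the first estimate in (\ref{need}).\medskip

{\bf 4}. For the second one we follow the method of Davenport and Heilbronn \cite{DH}. Let $\eps>0$ be small, and let $\beta$ and $\tau$ be as above. By (\ref{laplace}), (\ref{short}) and the bound $|\cZ_0|\le C(1+|\theta|^{-3/2})$,
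\begin{equation}\label{arcs}
\int\limits_0^{3\Lambda}|P_r|^2\,dy\le C(k\beta)^2+C\!\!\int\limits_{|\theta|\ge(k\beta)^{-1}}\!\!\frac{|Z_0(\tau)|^2}{1+\theta^2}\,d\theta .
\end{equation}
Here $Z_0=\vartheta_1\vartheta_2\vartheta_3$ with $\vartheta_j=\sum_{x\in\Xi_j}e^{-\tau a_jx^2}=O(k)$. The function $\vartheta_j^2$ is periodic in $\theta$. The Parseval identity and the divisor bound for the number of representations by two squares give $\int_I|\vartheta_j|^4d\theta\le Ck^{2+\eps/2}$ on every unit interval $I$. Also
\begin{equation}\label{min}
|Z_0|^2\le\min_j|\vartheta_j|^2\cdot\sum_j|\vartheta_j|^4 .
\end{equation}
So the range $|\theta|\ge\beta$ contributes $O(k^{4-\eps/2})$ to (\ref{arcs}).

Let $(k\beta)^{-1}\le|\theta|\le\beta$. Each $\vartheta_j$ is a linear combination of $1$, $\Theta(\tau a_j)$ and $\Theta(\tau a_j/4)$, where $\Theta(z)=\sum_{n\in\mathbb Z}e^{-zn^2}$. For any real $x$ there are coprime integers $u$, $w$ with $1\le w\le k$ and $|wx-u|\le1/k$. Then\footnote{This is the classical bound. Put $z=ck^{-2}-2\pi i(x-u/w)$. By the Poisson formula the theta function equals $w^{-1}\sqrt{\pi/z}\,\sum_lG_l\exp(-\pi^2l^2/(w^2z))$, with Gauss sums $|G_l|\le\sqrt{2w}$, and ${\rm Re}\,(w^2z)^{-1}$ is bounded away from zero.}
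$$|\Theta(ck^{-2}-2\pi ix)|\le C\,(wk^{-2}+|wx-u|)^{-\frac12}.$$
Therefore, if $|\vartheta_j|\ge k^{1-\eps}$, there are integers $u_j$, $w_j$ such that
$$1\le w_j\le Ck^{2\eps};\qquad\Big|\frac{w_ja_j\theta}{2\pi}-u_j\Big|\le Ck^{2\eps-2}.$$
In our range of $\theta$ this forces $0<|u_j|\le Ck^{3\eps}$. If this happens for both $j=1$ and $j=2$, then $|u_2w_1a_1-u_1w_2a_2|\le Ck^{6\eps-1}$. For small $\eps$ and large $k$ this contradicts (\ref{dioph}). Hence $\min_j|\vartheta_j|\le k^{1-\eps}$, and by (\ref{min}) this range contributes $O(k^{4-\eps})$. We have proved (\ref{need}), and with it (\ref{l23}).\medskip

{\bf 5}. By (\ref{l23}) and the Taylor formula,
$$\sum_n(\mu_n-\lambda_n)\,e^{-t\lambda_n}=\frac{Z_p(t)-Z_{p+q}(t)}t+o(1).$$
We pass to the box $\Omega'$ and denote by $G_t(x,y)$ the kernel of $e^{-t\LL_0}$. The Duhamel series gives
$$Z_V(t)=Z_0(t)-t\,\Sp\big(Ve^{-t\LL_0}\big)+\frac t2\int\limits_0^t\Sp\big(Ve^{-s\LL_0}Ve^{-(t-s)\LL_0}\big)\,ds+O(t^{\frac32}).$$
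The last trace differs from $\Sp(V^2e^{-t\LL_0})$ by $\frac12\iint(V(x)-V(y))^2G_sG_{t-s}\,dx\,dy$. For Lipschitz $V$ this is $O(t^{-1/2})$, by the Gaussian bound for $G$. Thus
\begin{equation}\label{last}
\sum_n(\mu_n-\lambda_n)\,e^{-t\lambda_n}=\int\limits_{\Omega'}\Big(q-\frac t2(q^2+2pq)\Big)G_t(x,x)\,dx+o(1).
\end{equation}
Up to exponentially small terms, $G_t(x,x)$ is the product of three factors
$$(4\pi t)^{-\frac12}\big(1+\sigma e^{-x_j^2/t}+\sigma'e^{-(l_j-x_j)^2/t}\big),$$
where $l_j$ is the length of an edge and $\sigma$, $\sigma'$ are the signs of the two faces orthogonal to it. We expand the product and use in each normal variable the relation
$$(4\pi t)^{-\frac12}\int\limits_0^{l_j}f(x)\,e^{-x^2/t}dx=\frac{f(0)}4+\frac{\sqrt t\,f'(0)}{4\sqrt\pi}+\frac{t\,f''(0)}{16}+O(t^{\frac32}).$$
Three terms are needed at a face, two at an edge and one at a vertex. Collecting the coefficients of $t^{-1}$, $t^{-1/2}$ and $t^0$ in (\ref{last}), we obtain (\ref{trace3}).
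\end{proof}

{\bf Remark}. Let $a$ be diagonal with pairwise commensurable entries, as for a cube. Then the spectrum of $\LL_0$ lies in $\omega\mathbb Z$ for some $\omega>0$. Take $p=0$ and $q=\alpha\cos2x_1$ with small $\alpha\in\,]0,\omega/2[$. The variables separate, and the perturbed eigenvalues are $E(\xi)+\delta(\xi_1)$ with $|\delta(\xi_1)|\le\alpha$. For the lowest one-dimensional mode $\delta\ne0$, because its second order perturbation coefficient is strictly negative.

The clusters around different points of $\omega\mathbb Z$ do not overlap. So $\mu_n-\lambda_n$ takes this fixed non-zero value for at least $c\Lambda^{\frac{d-1}2}$ eigenvalues $\lambda_n\le\Lambda$. Since $\Phi(\lambda)-\lambda\to0$, Lemma~\ref{reduction} gives ${\cal D}(t)\ge c\,t^{\frac{3-d}2}$. Hence (\ref{trace}) fails for such $a$ in every dimension $d\ge3$. For $d=3$ the same lower bound applies to the Taylor remainder in step~5, so (\ref{trace3}) fails too.

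\end{document}
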